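\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\RG}{\RR\Gamma}
\newcommand{\Rred}{\RR\Gamma_{\mathrm{red}}}
\newcommand{\Z}[1]{\ZZ_{\{#1\}}}
\newcommand{\Dbc}{\mathrm{D^b_c}}
\newcommand{\HHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Proper maps of finite posets]{Proper maps of finite posets: fibres, base change and compactifications}
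\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cohomologically proper map of finite posets with locally dualizable source is proper as soon as its closed fibres are, and that the hypothesis on the source is optimal. We also determine the universally proper maps and the base changes that preserve properness, and we show that Nagata's compactification theorem fails for dualizable posets.
\end{abstract}

\maketitle

\section*{Introduction}

Sancho de Salas and Torres Sancho \cite{ST} carried Grothendieck's dualizing and canonical complexes over to finite posets, viewed as finite $T_0$ spaces. On that basis, Sancho de Salas \cite{S} defined proper maps of finite spaces and gave criteria for properness. The purpose of this paper is to find the sharp form of those criteria.

We begin by recalling the definition. Let $U_p$ and $C_p$ be the smallest open and closed subsets containing a point $p$. A continuous map $f\colon X\to Y$ is \emph{cohomologically proper}, or \emph{c-proper}, if all the maps $C_p\to C_{f(p)}$ have acyclic fibres \cite{CMST}. A point $x_0$ is \emph{$f$-closed} if it is closed in its fibre. For such a point, with $y=f(x_0)$, the local dualizing complexes at $x_0$ and $y$ are linked by a morphism
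\[ \phi_{x_0}\colon (f^\times D_{U_y}^y)_{|U_{x_0}}\longrightarrow D_{U_{x_0}}^{x_0}, \]
where $f^\times$ is the right adjoint of $\RR f_*$ over $U_y$. The map $f$ is \emph{proper} if it is c-proper and every $\phi_{x_0}$ is an isomorphism. A space is proper if its map to a point is.

The theory works best for \emph{locally dualizable} spaces, those that locally carry a canonical complex. Suppose that $X$ and $Y$ are both locally dualizable and $f$ is c-proper. The main criterion of \cite{S} (Theorem 3.19 there) says that $f$ is proper if and only if its fibres are proper and
\[ \dim[x_0,p]=\dim[f(x_0),f(p)]+\dim G_p \]
whenever $x_0$ is $f$-closed, $p>x_0$ and $f(p)>f(x_0)$. Here $G_p$ is the closure of $p$ in its fibre. We show that the dimension formula is automatic, that $Y$ can be arbitrary, and that only the closed fibres matter (Theorems \ref{main} and \ref{converse}).

\begin{introthm}
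Let $f\colon X\to Y$ be a continuous map of finite spaces, with $X$ locally dualizable. The following conditions are equivalent:
\begin{enumerate}
\item $f$ is proper.
\item $f$ is c-proper and its fibres are proper.
\item $f$ is c-proper and its fibres over the closed points of $Y$ are proper.
\item $f$ is a closed map and every $\phi_{x_0}$ is an isomorphism.
\item $f^\times D_{U_y}^y$ is a canonical complex on $f^{-1}(U_y)$ for every $y\in Y$.
\item $\RR f_*\Z p$ is a shift of $\Z{f(p)}$ for every $p\in X$.
\end{enumerate}
They imply that $f(X)$ is locally dualizable and that the dimension formula holds.

Conversely, if $X$ is a finite space such that {\rm (2)} implies {\rm (1)} for all maps defined on open subsets of $X\times\A^1$, where $\A^1=\{0<1\}$, then $X$ is locally dualizable.
\end{introthm}

Condition (5) removes the c-properness assumption from \cite[Prop.~3.13]{S}. When $Y$ is a point, (6) is the criterion for proper spaces of \cite[Thm.~3.17]{S} without its purity requirement. That special case is not new: it follows from Aoki's description of the posets satisfying Verdier duality \cite{Aoki}, which is one of our tools.

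For arbitrary $X$ the fibres do not detect properness. What remains true is a criterion of valuative type, and it is tied to base change. In \cite[Cor.~3.8]{S}, properness is shown to be preserved by base changes that are locally of finite type. Arbitrary base changes do not preserve it, even for maps between proper dualizable spaces (Example \ref{ex-line}). The next result, which needs no dualizability, says exactly what happens (Theorems \ref{universal} and \ref{flat}).

\begin{introthm}
Let $f\colon X\to Y$ and $g\colon T\to Y$ be continuous maps of finite spaces.
\begin{enumerate}
\item Every base change of $f$ is proper if and only if $f^{-1}(C)\to C$ is proper for every chain $C\subseteq Y$ with at most three points.
\item Base change along $g$ preserves all proper maps if and only if $[a,b]\to[g(a),g(b)]$ has acyclic fibres for all $a\le b$ in $T$.
\end{enumerate}
\end{introthm}

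Chains with two points do not suffice in (1) (Example \ref{ex-three}). The condition in (2) is a cohomological form of the exponentiability condition of Giraud and Conduch\'e; see \cite[Lemma 1.11]{AF} for the homotopical form.

The paper is arranged as follows. Section \ref{s-prelim} fixes notation and states the results that we quote. Section \ref{s-compat} studies the morphisms $\phi_{x_0}$ along one fibre. Section \ref{s-fibres} proves the first theorem above and deduces that every c-proper map with proper dualizable source is proper, whatever its target. Section \ref{s-base} treats base change, Section \ref{s-compact} treats compactifications, and Section \ref{s-examples} contains examples.

Proper maps were proposed in \cite{S} as a first step towards a functor $f^!$ for finite spaces. The classical next step is to write $f=\bar f\circ j$, with $j$ an open immersion and $\bar f$ proper, and to put $f^!=j^{-1}\bar f^\times$. In Section \ref{s-compact} we show that this recipe fails in both natural settings. Among all finite spaces, every map has such a factorization with $j^{-1}\bar f^\times=0$. Among dualizable spaces the recipe is independent of the factorization up to an invertible twist, but a Steenrod square can obstruct the existence of a factorization. We do not characterize the maps for which one exists.

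\section{Preliminaries and notations}\label{s-prelim}

\noindent{\S\bf\ Finite spaces and local cohomology.} Unless otherwise stated, spaces are finite and $T_0$. They are ordered so that $U_p=\{x:x\ge p\}$ and $C_p=\{x:x\le p\}$. We put $U_p^*=U_p-\{p\}$ and $\partial C_p=C_p-\{p\}$. Closed and open intervals are written $[x,p]$ and $(x,p)$, and $x\prec p$ means that $x<p$ and $(x,p)=\emptyset$. The poset of non-empty subsets of a set with $n+1$ elements is denoted by $\PP^n$. For a map $f\colon X\to Y$ we write $X_y=f^{-1}(y)$ and $G_p=C_p\cap X_{f(p)}$.

We write $\Rred(X)$ for reduced integral cohomology, so that $\Rred(\emptyset)=\ZZ[1]$. A space is \emph{acyclic} (cohomologically trivial, in \cite{S}) if $\Rred(X)=0$. This holds whenever some point is comparable to all the others.

Let $\Dbc(X)$ be the derived category of complexes of abelian sheaves with bounded, finitely generated cohomology. It is generated as a triangulated category by the sheaves $\Z p$, and also by the sheaves $\ZZ_{C_p}$. Tensor products are derived, and $E^\vee=\RR\Hom_\ZZ(E,\ZZ)$. A complex is \emph{invertible} if it is locally a shift of $\ZZ$. If a tensor product of two objects of $\Dbc(\ZZ)$ is invertible, so are both factors.

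For $A\subseteq X$ locally closed, $F_A$ is the extension by zero of $F_{|A}$, and we put
\[ \RG_AF=\RR\Hom_X(\ZZ_A,F),\qquad \RG_xF=\RG_{\{x\}}F. \]
A closed subset $A'$ of $A$ gives an exact triangle $\RG_{A'}F\to\RG_AF\to\RG_{A-A'}F$. The complex $\RG_AF$ can be computed on any open set containing $A$. If $F$ is supported on a closed set $C$, it can also be computed on $C$, with $A\cap C$ in place of $A$. We refer to both facts as excision. Since $\RR\Hom_X(F,\ZZ_{C_p})=(F_p)^\vee$, we have
\begin{equation}\label{inj}
\RG_A\ZZ_{C_p}=\begin{cases}\ZZ&\text{if }p\in A,\\ 0&\text{if }p\notin A,\end{cases}
\qquad\text{and so}\qquad \RG_x\ZZ_{[x,p]}=0\ \text{ for }x<p.
\end{equation}
We shall also use the formulas
\begin{align}
\RG(X,\Z p)&=\Rred(\partial C_p)[-1],\label{glob}\\
\RG_x\Z p&=\Rred((x,p))[-2] &&(x<p),\label{loc}\\
\RG_{\{x,x'\}}\Z p&=\Rred((x,p)-\{x'\})[-2] &&(x\prec x'<p).\label{loc2}
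\end{align}
The first comes from the sequence $0\to\Z p\to\ZZ_{C_p}\to\ZZ_{\partial C_p}\to0$. For the other two, work on $[x,p]$, where $\Z p$ has no cohomology. Then $\RG_A\Z p=\RG([x,p]-A,\Z p)[-1]$ for $A$ closed, and \eqref{glob} applies. Finally, every continuous map $f$ satisfies
\begin{equation}\label{push}
\RG_y\RR f_*F=\RG_{X_y}F,\qquad \RR f_*\ZZ_{C_p}=\ZZ_{C_{f(p)}}.
\end{equation}

\medskip
\noindent{\S\bf\ Dualizing and canonical complexes.} The global dualizing complex $D_X$ represents the functor $\RG(X,-)^\vee$. The local dualizing complex $D_{U_x}^x$ represents $(\RG_x-)^\vee$ on $U_x$. A complex $\Omega\in\Dbc(X)$ is \emph{canonical} if every complex with finitely generated cohomology is reflexive for $\RR\HHom(-,\Omega)$; this is a local condition. The space $X$ is \emph{dualizable} if it has a canonical complex, and \emph{locally dualizable} if every $U_x$ is dualizable.

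\begin{thm}[{\cite[4.5, 4.8, 4.16--4.18, 4.24]{ST}}]\label{ST}\leavevmode
\begin{enumerate}
\item If $\Omega$ is canonical on $X$ and $K$ is closed, then $\RR\HHom(\ZZ_K,\Omega)_{|K}$ is canonical on $K$. Two canonical complexes differ by tensoring with an invertible complex.
\item A canonical complex on $U_x$ is a shift of $D_{U_x}^x$.
\item $X$ is locally dualizable if and only if, for all $x<p$, the maximal chains of $[x,p]$ have the same length and $\RG_x\Z p\simeq\ZZ[-\dim[x,p]]$. In that case $\Z p$ is canonical on $C_p$ for every $p$.
\item Products and locally closed subspaces of locally dualizable spaces are locally dualizable.
\end{enumerate}
\end{thm}

By (2) and \eqref{inj}, a canonical complex $\Omega$ satisfies
\begin{equation}\label{can}
\RG_x\Omega\ \text{ is invertible},\qquad \RG_{[x,p]}\Omega=0\ \text{ for }x<p.
\end{equation}

\medskip
\noindent{\S\bf\ Proper maps.} Let $f\colon X\to Y$ be c-proper. By \cite{CMST} (see also \cite[1.29, 1.30]{S}), every base change of $f$ is c-proper, $\RR f_*$ commutes with every base change, $f^\times$ commutes with restriction to open subsets of $Y$, and
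\begin{gather}
\RR f_*\RR\HHom(F,f^\times G)=\RR\HHom(\RR f_*F,G),\label{duality}\\
\RR f_*\Z p=\Z{f(p)}\otimes E_p,\qquad\text{where }E_p:=\RG(X_{f(p)},\Z p).\label{simple}
\end{gather}

Now let $f$ be any continuous map and $x_0$ a closed point of $X_y$. By \cite[Prop.~2.7]{S}, $\phi_{x_0}$ is an isomorphism if and only if
\begin{equation}\label{crit1}
\RG_{x_0}\Z p\longrightarrow\RG_{X_y}\Z p\quad\text{is an isomorphism for all }p\ge x_0.
\end{equation}
One may replace the sheaves $\Z p$ here by the sheaves $\ZZ_{[x_0,p]}$, since the two families generate the same triangulated category. The case $p=x_0$ always holds. So, by \eqref{inj}, an equivalent condition is
\begin{equation}\label{crit2}
\RG_{X_y}\ZZ_{[x_0,p]}=0\quad\text{for all }p>x_0.
\end{equation}

A space is proper if and only if $\partial C_p-\{x_0\}$ is acyclic for every closed point $x_0$ and every $p>x_0$ \cite[Thm.~3.3]{S}. In particular, closed subsets of proper spaces are proper. A locally dualizable space $X$ is proper if and only if $D_X$ is canonical \cite[Cor.~3.14]{S}.

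\begin{thm}[{Aoki \cite[Thm.~A]{Aoki}}]\label{aoki}
One has $\RG(X,\ZZ_{[x,p]})=0$ for all $x<p$ in $X$ if and only if each $\partial C_p$ and each open interval of $X$ has the integral cohomology of a sphere of some dimension $\ge-1$.
\end{thm}

\begin{cor}\label{recognition}
{\rm (a)} A locally dualizable space $X$ is proper if and only if $\RG(X,\Z p)$ is invertible for every $p$.

{\rm (b)} For any space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is locally dualizable.
\item $\RG_x\Z p$ is invertible for all $x<p$.
\item $(x,p)-\{x'\}$ is acyclic whenever $x\prec x'<p$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Necessity follows from \eqref{crit1} and Theorem \ref{ST}(3). Sufficiency follows from \eqref{glob}, Theorem \ref{aoki} and \eqref{crit2}.

(b) Theorem \ref{ST}(3) gives (1)$\Rightarrow$(2). Under (2), Theorem \ref{aoki} shows that every $U_x^*$ is proper, which is (3). Under (3), formula \eqref{loc2} gives $\RG_x\Z p\simeq\RG_{x'}\Z p[-1]$ for $x\prec x'<p$. Hence $\RG_x\Z p\simeq\ZZ[-n]$ for every maximal chain of $[x,p]$ of length $n$, and Theorem \ref{ST}(3) gives (1).
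\end{proof}

\section{Compatibility with local dualizing complexes along a fibre}\label{s-compat}

The key observation is that \eqref{crit1} is a statement about a canonical complex on $C_p\cap X_y$. On a proper space such a statement can be decided by the uniqueness of canonical complexes.

\begin{lem}\label{key}
Let $K$ be a proper space with a canonical complex $\Omega$, and let $x_0$ be a closed point of $K$. Then $\RG_{x_0}\Omega\to\RG(K,\Omega)$ is an isomorphism if and only if $K$ is acyclic.
\end{lem}

\begin{proof}
Since $D_K$ is canonical, $\Omega\simeq\RR\HHom(L,D_K)$ for an invertible complex $L$. For $A$ closed in $K$ we get, naturally in $A$,
\[ \RG_A\Omega=\RR\Hom_K(L_A,D_K)=\RG(A,L_{|A})^\vee. \]
So the morphism in the statement is dual to the restriction $\rho\colon\RG(K,L)\to L_{x_0}$, and it is an isomorphism exactly when $\rho$ is.

If $K$ is acyclic, then it is connected and $H^1(K,\{\pm1\})=0$. Thus $L$ is a shift of $\ZZ$ and $\rho$ is an isomorphism.

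Conversely, let $\rho$ be an isomorphism. On each connected component $K'$ of $K$, the complex $L\otimes\FF_2$ is a shift of the constant sheaf $\FF_2$, so $\RG(K',L)\ne0$. Since $L_{x_0}$ is indecomposable, $K$ is connected. After a shift, $L$ is then an invertible sheaf with a global section that generates one stalk, and hence every stalk. Therefore $L\simeq\ZZ$, and $K$ is acyclic because $\rho$ is an isomorphism.
\end{proof}

\begin{prop}\label{onefibre}
Let $f\colon X\to Y$ be a continuous map with $X$ locally dualizable, and let $y\in Y$. The following conditions are equivalent:
\begin{enumerate}
\item $\phi_{x_0}$ is an isomorphism for every closed point $x_0$ of $X_y$.
\item $X_y$ is proper, and $C_p\cap X_y$ is empty or acyclic for every $p\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
By excision, the conditions \eqref{crit1} with $p\in X_y$ say precisely that $X_y$ is proper. So we may assume that $X_y$ is proper.

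Let $p\in X$ be such that $K=C_p\cap X_y$ is not empty. Then $K$ is proper, being closed in $X_y$. Its closed points are the closed points of $X_y$ that lie below $p$. Moreover, $K$ is closed in the open subset $C=C_p\cap f^{-1}(U_y)$ of $C_p$, and $\Z p$ is canonical on $C$. Hence
\[ \Omega=\RR\HHom_C(\ZZ_K,\Z p)_{|K} \]
is canonical on $K$. For a closed point $x_0$ of $K$, excision identifies the morphism in \eqref{crit1} with $\RG_{x_0}\Omega\to\RG(K,\Omega)$. By Lemma \ref{key}, it is an isomorphism if and only if $K$ is acyclic.
\end{proof}

\section{Proper maps and their fibres}\label{s-fibres}

\begin{thm}\label{main}
Let $f\colon X\to Y$ be a continuous map with $X$ locally dualizable. The following conditions are equivalent:
\begin{enumerate}
\item $f$ is proper.
\item $f$ is c-proper and its fibres are proper.
\item $f$ is c-proper and $X_y$ is proper for every closed point $y\in Y$.
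\item $f$ is closed and $\phi_{x_0}$ is an isomorphism for every $f$-closed point $x_0$.
\item $f^\times D_{U_y}^y$ is canonical on $f^{-1}(U_y)$ for every $y\in Y$.
\item $\RR f_*\Z p$ is a shift of $\Z{f(p)}$ for every $p\in X$.
\end{enumerate}
If they hold, then $f(X)$ is locally dualizable and, for all $x\le p$ in $X$,
\begin{equation}\label{dimension}
\dim[x,p]=\dim[f(x),f(p)]+\dim G_p-\dim G_x.
\end{equation}
\end{thm}

\begin{proof}
The map $f$ is closed if and only if the sets $C_p\cap X_y$ with $y\le f(p)$ are non-empty. It is c-proper if and only if they are acyclic. So (1), (2) and (4) are equivalent by Proposition \ref{onefibre}. Clearly (2) implies (3).

(3)$\Rightarrow$(6). Given $p$, choose a closed point $y\le f(p)$ of $Y$ and a closed point $x_0$ of $C_p\cap X_y$. By Proposition \ref{onefibre}, $\phi_{x_0}$ is an isomorphism. Then \eqref{crit1}, \eqref{push} and \eqref{simple} give
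\begin{equation}\label{product}
\RG_{x_0}\Z p\simeq\big(\RG_{f(x_0)}\Z{f(p)}\big)\otimes E_p.
\end{equation}
The left side is invertible because $X$ is locally dualizable. Hence $E_p$ is invertible, and (6) follows from \eqref{simple}.

(6)$\Rightarrow$(2). Fix $y\in Y$. The cone of the restriction morphism
\[ (\RR f_*F)_y=\RG(f^{-1}(U_y),F)\longrightarrow\RG(X_y,F_{|X_y}) \]
is a shift of $\RG(f^{-1}(U_y),F_{f^{-1}(U_y^*)})$. For $F=\Z q$ this cone is zero: by (6) if $f(q)>y$, and trivially otherwise. So it is zero for all $F\in\Dbc(X)$. Taking $F=\ZZ_{C_p}$ and using \eqref{push}, we find that $C_p\cap X_y$ is acyclic for $y\le f(p)$. Thus $f$ is c-proper. Every $E_p$ is invertible by (6) and \eqref{simple}. The fibres are locally closed in $X$, hence locally dualizable, so they are proper by Corollary \ref{recognition}(a).

(4)$\Rightarrow$(5). Put $\Sigma_y=f^\times D_{U_y}^y$. As $f$ is closed, $f^{-1}(U_y)$ is covered by the sets $U_{x_0}$ with $x_0$ closed in $X_y$. On each of them $\Sigma_y$ is isomorphic to the canonical complex $D_{U_{x_0}}^{x_0}$.

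(5)$\Rightarrow$(4). By adjunction, $\RG_A\Sigma_y=(\RG_{X_y}\ZZ_A)^\vee$ for $A$ locally closed in $f^{-1}(U_y)$. The second part of \eqref{can} therefore gives \eqref{crit2}. The first part gives $\RG_{X_y}\Z p\ne0$ whenever $f(p)\ge y$. By excision, $C_p\cap X_y$ is then non-empty, so $f$ is closed.

Assume now that the six conditions hold. Then \eqref{product} is valid for every $f$-closed $x_0$ and every $p\ge x_0$. As $f$ is closed, each pair $y<y'$ in the closed set $f(X)$ has the form $f(x_0)<f(p)$ for such $x_0$ and $p$. Hence $\RG_y\Z{y'}$ is invertible, and $f(X)$ is locally dualizable by Corollary \ref{recognition}(b).

Choose a closed point $x_1$ of $G_p$ with $\dim[x_1,p]=\dim G_p$. Properness of the fibre gives $E_p\simeq\RG_{x_1}\Z p\simeq\ZZ[-\dim G_p]$. Comparing degrees in \eqref{product} proves \eqref{dimension} when $x$ is $f$-closed. For general $x$, take a closed point $x_0$ of $G_x$ and subtract the formula for $x_0\le x$ from the formula for $x_0\le p$.
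\end{proof}

\begin{rem}
Condition (5) by itself forces $X$ to be locally dualizable. So an arbitrary continuous map satisfies (5) if and only if it is c-proper, its source is locally dualizable and its closed fibres are proper.
\end{rem}

The next corollary removes all hypotheses on the target from \cite[Cor.~3.15]{S}.

\begin{cor}\label{cancel}
Let $X$ be locally dualizable, $f\colon X\to Y$ c-proper and $g\colon Y\to Z$ continuous. If $g\circ f$ is proper, then so are $f$ and $g_{|f(X)}$. In particular, a c-proper map with proper and dualizable source is proper, and its image is proper and dualizable.
\end{cor}

\begin{proof}
By Theorem \ref{main} and \eqref{simple}, the complex $\RR g_*\Z{f(p)}\otimes E_p$ is a shift of $\Z{g(f(p))}$. Taking the stalk at $g(f(p))$ shows that $E_p$ is invertible. Hence $f$ and $g_{|f(X)}$ both satisfy condition (6). Apply Theorem \ref{main} first to $f$, which shows that $f(X)$ is locally dualizable, and then to $g_{|f(X)}$.
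\end{proof}

\subsection{Optimality of local dualizability}

Let $E$ be a non-empty closed subset of a space $W$. The \emph{contraction} $W/E$ consists of the poset $W-E$ and a closed point $*$, with $*<q$ if and only if $C_q$ meets $E$. The fibres of $W\to W/E$ are $E$ and single points. This map is c-proper if and only if every $C_q\cap E$ is empty or acyclic.

\begin{thm}\label{converse}
For a finite space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is locally dualizable.
\item Every c-proper map with proper fibres whose source is an open subset of $X\times\A^1$ is proper.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{ST}(4) and \ref{main} give (1)$\Rightarrow$(2). Assume (2) and let $x\prec x'<p$ in $X$. In the open set $W=(U_x\times\A^1)-\{(x,0)\}$ consider the points
\[ a=(x,1),\qquad b=(x',0),\qquad e=(x',1),\qquad q=(p,1). \]
The closure of $e$ in $W$ is $E=\{a,b,e\}\simeq\PP^1$, which is proper. A point above both $a$ and $b$ is above $e$. So the closure of any point of $W$ meets $E$ in $\emptyset$, $\{a\}$, $\{b\}$ or $E$. Thus $W\to W/E$ is c-proper with proper fibres, and by (2) it is proper.

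Since $q>b$, the morphism $\RG_b\Z q\to\RG_E\Z q$ is an isomorphism. Equivalently, $\RG_{\{a,e\}}\Z q=0$. By \eqref{loc2}, the space $(a,q)-\{e\}\simeq(x,p)-\{x'\}$ is acyclic. Now Corollary \ref{recognition}(b) gives (1).
\end{proof}

Consequently, among the classes of sources that are stable under open subspaces and products with $\A^1$, the locally dualizable spaces form the largest one for which the fibrewise criterion holds.

\section{Base change}\label{s-base}

No dualizability is assumed in this section. Let $f\colon X\to Y$ be c-proper. For $x\le p$ in $X$ put
\[ H_{x,p}=\RR f_*\ZZ_{[x,p]}. \]
By base change, $H_{x,p}$ is supported on $[f(x),f(p)]$. For $y$ in that interval, $C_p\cap X_y$ is acyclic, and therefore
\begin{equation}\label{stalk}
(H_{x,p})_y=\Rred\big((C_p-U_x)\cap X_y\big)[-1].
\end{equation}
By \eqref{crit2}, $f$ is proper if and only if $\RG_{f(x_0)}H_{x_0,p}=0$ for every $f$-closed $x_0$ and every $p>x_0$. For $g\colon T\to Y$, let $f_T\colon X\times_YT\to T$ denote the base change of $f$.

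\begin{lem}\label{bc}
Let $f$ be c-proper. Then $f_T$ is proper if and only if
\[ \RG_a\big((g^{-1}H_{x_0,p})_{[a,b]}\big)=0 \]
for every $f$-closed $x_0$, every $p>x_0$, and all $a\le b$ in $T$ with $g(a)=f(x_0)$ and $g(b)=f(p)$.
\end{lem}

\begin{proof}
The map $f_T$ is c-proper, and $(x_0,a)$ is $f_T$-closed exactly when $x_0$ is $f$-closed. The interval from $(x_0,a)$ to $(p,b)$ is the intersection of the preimages of $[x_0,p]$ and $[a,b]$. By base change, the corresponding complex for $f_T$ is $(g^{-1}H_{x_0,p})_{[a,b]}$. It remains to discard the case $p=x_0$, $a<b$. There this complex is $\ZZ_{[a,b]}$, and the vanishing holds by \eqref{inj}.
\end{proof}

We call $f$ \emph{universally proper} if all its base changes are proper. A complex on an interval is \emph{constant} if all restriction maps between its stalks are isomorphisms. It is then the inverse image of a complex on a point.

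\begin{thm}\label{universal}
For a continuous map $f\colon X\to Y$, the following conditions are equivalent:
\begin{enumerate}
\item $f$ is universally proper.
\item $f^{-1}(C)\to C$ is proper for every chain $C\subseteq Y$ with at most three points.
\item $f$ is c-proper and, for every $f$-closed $x_0$ and every $p>x_0$, the complex $H_{x_0,p}$ is constant on $[f(x_0),f(p)]$, and is zero if $f(x_0)=f(p)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). The set $C_p\cap X_y$ is unchanged by restricting $f$ over $\{y,f(p)\}$, so $f$ is c-proper. Let $H=H_{x_0,p}$ and $a=f(x_0)$. If $f(p)=a$, then $H=0$ by Lemma \ref{bc} for the chain $\{a\}$. If $a<y\le f(p)$, consider the chain $C=\{a,y,f(p)\}$. The complex $\RG_a(H_{|C})$ is a shift of the cone of $H_a\to H_y$, and it vanishes by Lemma \ref{bc}. This proves (3).

Assume (3), and take $x_0,p,a,b$ as in Lemma \ref{bc}. If $a=b$, then $H_{x_0,p}=0$. If $a<b$, then $g^{-1}H_{x_0,p}$ is constant on $[a,b]$, and \eqref{inj} gives the required vanishing.
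\end{proof}

\begin{defn}
A continuous map $g\colon T\to Y$ is \emph{c-flat} if $[a,b]\to[g(a),g(b)]$ has acyclic fibres for all $a\le b$ in $T$.
\end{defn}

The fibres over $g(a)$ and $g(b)$ are always acyclic, since they have a minimum and a maximum respectively.

\begin{thm}\label{flat}
For a continuous map $g\colon T\to Y$, the following conditions are equivalent:
\begin{enumerate}
\item $g$ is c-flat.
\item $\RG_a\ZZ_{C_b\cap g^{-1}(C_z)}=0$ whenever $a<b$ and $g(a)<z<g(b)$.
\item $f_T$ is proper for every proper map $f\colon X\to Y$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Leftrightarrow$(2). Fix $b$ and $z<g(b)$. Put $B=C_b\cap g^{-1}(C_z)$ and $A=B-g^{-1}(z)$, a closed subset of $B$. For $a\in A$ the space $U_a\cap B$ is acyclic, so
\[ \RG_{U_a\cap A}\ZZ_B=\Rred\big([a,b]\cap g^{-1}(z)\big)[-1]. \]
The left side is an iterated extension of the complexes $\RG_{a'}\ZZ_B$ with $a'\in U_a\cap A$. By descending induction, it vanishes for all $a\in A$ if and only if $\RG_a\ZZ_B=0$ for all $a\in A$.

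(2)$\Rightarrow$(3). Take $x_0,p,a,b$ as in Lemma \ref{bc}. Let $I=[g(a),g(b)]$, let $H$ be the restriction of $H_{x_0,p}$ to $I$, and let $j$ be the inclusion of $I-\{g(a)\}$ in $I$. Since $f$ is proper, $\RG_{g(a)}H=0$, that is, $H=\RR j_*j^{-1}H$. By \eqref{push}, $H$ lies in the triangulated category generated by the sheaves $\ZZ_{[g(a),z]}$ with $g(a)<z\le g(b)$. The exact functor
\[ \Phi_{a,b}(F)=\RG_a\big((g^{-1}F)_{[a,b]}\big) \]
sends such a sheaf to $\RG_a\ZZ_{C_b\cap g^{-1}(C_z)}$. This is zero by (2) if $z<g(b)$, and by \eqref{inj} if $z=g(b)$. Hence $\Phi_{a,b}(H)=0$, and Lemma \ref{bc} applies.

(3)$\Rightarrow$(2). Given $z<y$ in $Y$, we construct a proper test map. Let $R$ be the poset with eight points whose order is generated by
\[ u,m<e_1,\qquad m,v<e_2,\qquad e_1,e_2<e,\qquad u,v<e',\qquad e,e'<c. \]
For $t\le y$ put
\[
R_t=\begin{cases}
R-\{e\}&\text{if }t<z\quad\text{(a triangle)},\\
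\{u,v,e,e',c\}&\text{if }t=z\quad\text{(a bigon)},\\
\{u,v,e\}&\text{if }t\not\le z\quad\text{(a segment)}.
\end{cases}
\]
Let $X$ be the subposet $\{(t,r):t\le y,\ r\in R_t\}$ of $Y\times R$, with a maximum $p$ adjoined. Define $f(t,r)=t$ and $f(p)=y$.

The map $f$ is c-proper. Indeed, for $t\le s$ the set $C_{(s,r)}\cap X_t$ has maximum $(t,r)$, except when $r=e$ and $t<z$, in which case it is a path with two edges. Also, $C_p\cap X_t=X_t$ has a maximum.

The $f$-closed points are the points $x_0=(t,r)$ with $r\in\{u,m,v\}$. Let $q>x_0$, $s=f(q)$ and $N=(C_q-U_{x_0})\cap f^{-1}(U_t)$. On $U_t$ there is an exact triangle
\begin{equation}\label{triangle}
H_{x_0,q}\longrightarrow\ZZ_{[t,s]}\longrightarrow\RR f_*\ZZ_N.
\end{equation}
The complements of $U_u$, $U_v$ and $U_m$ in $R$ are $\{m,v,e_2\}$, $\{u,m,e_1\}$ and $\{u,v,e'\}$. It follows that every fibre of $N\to[t,s]$ is a point or a copy of $\PP^1$, so that $H_{x_0,q}=0$, except in three cases:
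\begin{itemize}
\item[(i)] $q=(s,r)$. Then $s>t$ and $N=\emptyset$.
\item[(ii)] $r=m$ and $q=(s,e)$. Then $s>t$ and $N=[t,s]\times\{u,v\}$.
\item[(iii)] $r=m$ and $q=p$. Then $t<z$ and $N=([t,y]\times\{u,v\})\cup([t,z]\times\{e'\})$.
\end{itemize}
In cases (i) and (ii), $\RR f_*\ZZ_N$ is $0$ or $\ZZ_{[t,s]}^{\oplus2}$, so $\RG_tH_{x_0,q}=0$ by \eqref{inj}. In case (iii), the set $[t,z]\times\{e'\}$ is open in $N$, with closure $[t,z]\times\PP^1$. This gives an exact triangle
\[ \ZZ_{[t,z]}[-1]\longrightarrow\RR f_*\ZZ_N\longrightarrow\ZZ_{[t,y]}^{\oplus2}. \]
Together with \eqref{triangle}, it shows that every exact functor $\Phi$ on $\Dbc(U_t)$ with $\Phi(\ZZ_{[t,y]})=0$ satisfies
\begin{equation}\label{test}
\Phi(H_{(t,m),p})\simeq\Phi(\ZZ_{[t,z]})[-2].
\end{equation}
For $\Phi=\RG_t$ the right side is zero. Hence $f$ is proper.

Finally, let $a<b$ and $g(a)<z<g(b)$. Apply the construction with $y=g(b)$, and take $t=g(a)$ and $\Phi=\Phi_{a,b}$, which kills $\ZZ_{[t,y]}$. By (3) and Lemma \ref{bc}, the left side of \eqref{test} is zero. The vanishing of the right side is (2).
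\end{proof}

\begin{rem}
A map that is locally of finite type in the sense of \cite{S} restricts on each interval to a projection $[g(a),g(b)]\times[l,l']\to[g(a),g(b)]$. So it is c-flat, and we recover \cite[Cor.~3.8]{S}. The class of c-flat maps is larger: it contains every map whose target has dimension at most $1$. On the other hand, if $t<z<y$ in $Y$, then the inclusion of $\{t,y\}$ is not c-flat. Thus all proper maps to $Y$ are universally proper if and only if $\dim Y\le1$.
\end{rem}

\section{Compactifications and the functor $f^!$}\label{s-compact}

A \emph{compactification} of $f\colon X\to Y$ is a factorization $f=\bar f\circ j$, where $j\colon X\to\overline X$ is an open immersion and $\bar f\colon\overline X\to Y$ is proper.

\begin{prop}\label{nagata}
Every continuous map $f\colon X\to Y$ has a compactification such that $\bar f$ is universally proper and $j^{-1}\bar f^\times=0$.
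\end{prop}

\begin{proof}
Write $\PP^1=\{u,v,e\}$ with $u,v<e$. Let $\overline X=(Y\times\PP^1)\sqcup X$, where the only new relations are $(y,r)<x$ for $y\le f(x)$. Then $X$ is open in $\overline X$. Let $\bar f$ be the projection on the first part and $f$ on the second. For $t\le\bar f(q)$, the set $C_q\cap\overline X_t$ is either a point or contains $(t,e)$, which is comparable to every point of $\overline X_t$. So $\bar f$ is c-proper.

The $\bar f$-closed points are $(t,u)$ and $(t,v)$. By symmetry it is enough to treat $x_0=(t,u)$. Let $q>x_0$. If $q=(s,u)$, then $s>t$ and $H_{x_0,q}=\ZZ_{[t,s]}$. Otherwise $C_q-U_{x_0}$ has the single point $(y,v)$ over each $y\in[t,\bar f(q)]$, so $H_{x_0,q}=0$ by \eqref{stalk}. By Theorem \ref{universal}, $\bar f$ is universally proper.

For $q\in X$, the set $\partial C_q\cap\overline X_{f(q)}$ contains $(f(q),e)$ and so is acyclic. By \eqref{glob} and \eqref{simple}, $\RR\bar f_*\Z q=0$. Hence, for $x\in X$ and any $G$,
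\[ (\bar f^\times G)_x=\RR\Hom_Y(\RR\bar f_*\ZZ_{U_x},G)=0.\qedhere \]
\end{proof}

Take for $f$ the identity of a point. We see that no assignment $f\mapsto f^!$ on all maps of finite spaces can be compatible with composition and agree with $f^\times$ for proper maps and with $j^{-1}$ for open immersions, even up to invertible twists.

For dualizable spaces one can use instead Grothendieck's construction by biduality \cite{Ha}. Choose a canonical complex $\Omega_X$ on each space, let $\DD_X=\RR\HHom(-,\Omega_X)$, and define on $\Dbc$
\[ f_!=\DD_Y\circ\RR f_*\circ\DD_X,\qquad f^!=\DD_X\circ f^{-1}\circ\DD_Y. \]
It is formal that $f_!$ is left adjoint to $f^!$, that both are compatible with composition, and that $j^!=j^{-1}$ for an open immersion $j\colon U\to X$ with $\Omega_U=(\Omega_X)_{|U}$. Changing $\Omega_X$ twists $f^!$ by an invertible complex. Theorem \ref{main} shows that this formalism singles out the proper maps.

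\begin{prop}\label{shriek}
Let $f\colon X\to Y$ be a continuous map between dualizable spaces, and fix $\Omega_Y$.
\begin{enumerate}
\item $f$ is proper if and only if $f_!\simeq\RR f_*$ for some choice of $\Omega_X$.
\item For every compactification of $f$ with $\overline X$ locally dualizable, the functors $j^{-1}\bar f^\times$ and $f^!$ on $\Dbc(Y)$ differ by tensoring with an invertible complex.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $f$ is proper, then $f^\times\Omega_Y$ is canonical, by Theorem \ref{main}(5) and the locality of $f^\times$ on $Y$. With this choice of $\Omega_X$, formula \eqref{duality} reads $\RR f_*\DD_X=\DD_Y\RR f_*$, so $f_!\simeq\RR f_*$.

For the converse, $\DD_X\Z p=\RG_p\Omega_X\otimes\ZZ_{C_p}$ by \cite[Prop.~2.5]{ST}, and this is a shift of $\ZZ_{C_p}$. The same holds on $Y$. By \eqref{push} and biduality, $f_!\Z p$ is a shift of $\Z{f(p)}$. So $f_!\simeq\RR f_*$ implies condition (6) of Theorem \ref{main}.

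(2) As in (1), $\Omega_{\overline X}=\bar f^\times\Omega_Y$ is canonical and $\bar f_!\simeq\RR\bar f_*$. The functor $\bar f^\times$ preserves $\Dbc$, since $(\bar f^\times G)_x=\RR\Hom_Y(\RR\bar f_*\ZZ_{U_x},G)$. By uniqueness of adjoints, $\bar f^!\simeq\bar f^\times$. Thus $f^!\simeq j^{-1}\bar f^\times$ for the choice $\Omega_X=(\Omega_{\overline X})_{|X}$.
\end{proof}

A dualizable space $X$ with a minimum $x$ is open in $(X\times\A^1)-\{(x,0)\}$, which is proper and dualizable by \cite[Cor.~3.16]{S}. Globally there is an obstruction. It rests on the classical relation between Steenrod squares and Thom classes \cite{Th}.

\begin{thm}\label{nonagata}
There is a dualizable space of dimension $5$, with two irreducible components, that is not an open subspace of any proper locally dualizable space.
\end{thm}

\begin{proof}
Take a PL triangulation of the complex projective plane in which a projective line is a subcomplex. Let $M_1$ and $M_2\subset M_1$ be the posets of non-empty simplices of the plane and of the line. Put $X=M_1\cup\{g_1,g_2\}$, where $g_1,g_2$ are new maximal points with $\partial C_{g_i}=M_i$. The function $d(p)=\dim C_p$ satisfies $d(x')=d(x)+1$ for $x\prec x'$. The open intervals of $X$ are boundaries of simplices or links in $M_1$ or $M_2$. They are therefore spheres, and $X$ is locally dualizable.

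\smallskip
\emph{Step 1: $X$ is dualizable.} Let $Q$ be the simplicial chain complex of $M_1$ with two further generators $g_1,g_2$, whose boundaries are fundamental cycles of $M_1$ and $M_2$. For $A\subseteq X$ locally closed, let $Q(A)$ be the subquotient of $Q$ with basis $A$. The incidence numbers of $Q$ and the restriction maps $\ZZ_{C_p}\to\ZZ_{C_q}$ define a complex of sheaves $\Omega$ with
\[ \Omega^{-n}=\bigoplus_{d(p)=n}\ZZ_{C_p}. \]
By \eqref{inj}, $\RG_A\Omega=Q(A)$. In particular $\RG_x\Omega=\ZZ[d(x)]$.

For $x<p$ the complex $Q([x,p])$ is exact. Indeed, if $p\in M_1$, it is a shifted augmented chain complex of a simplex. If $p=g_i$, it is the shifted augmented chain complex of the link of $x$ in $M_i$, with one more generator that kills the fundamental cycle.

The identification $\RG_x\Omega=\ZZ[d(x)]$ is adjoint to a morphism $\Omega_{|U_x}\to D_{U_x}^x[d(x)]$. This morphism becomes an isomorphism under $\RG_{[x,p]}$ for every $p\ge x$: by construction if $p=x$, and because both sides vanish if $p>x$. The sheaves $\ZZ_{[x,p]}$ generate $\Dbc(U_x)$, so the morphism is an isomorphism. Hence $\Omega$ is canonical.

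\smallskip
\emph{Step 2: a Thom class.} Suppose that $X$ is open in a proper locally dualizable space $\overline X$. Let $|\overline X|$ be the geometric realization of its order complex. Let $\mu\colon|\overline X|\to\overline X$ send the open simplex of a chain to the maximum of that chain. By \cite{Mc}, $\mu^{-1}(A)\to A$ is a weak equivalence for every locally closed $A$; indeed, $\mu^{-1}(A)$ deformation retracts onto $|A|$. Let $C$ be the closure of $A$ in $\overline X$. Then $\mu^{-1}(A)=|C|-|C-A|$, and we put
\[ h^*(A):=H_c^*(\mu^{-1}(A),\FF_2)=H^*(|C|,|C-A|;\FF_2)\simeq H^*(\overline X,\ZZ_A\otimes\FF_2). \]

Apply \eqref{can} to the canonical complex $D_{\overline X}$. It shows that $h^*(\{x\})$ is one-dimensional and that $h^*(\{x,x'\})=0$ for $x\prec x'$. So the connecting map $h^*(\{x\})\to h^{*+1}(\{x'\})$ is an isomorphism for $x\prec x'$. As $X$ is connected, there is an integer $r$ such that $h^*(\{x\})$ lies in degree $d(x)+r$ for every $x\in X$. Filtering by $d$ now gives, for $A\subseteq X$ locally closed,
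\begin{equation}\label{cellular}
h^{n+r}(A)=H^n\big(\Hom(Q(A),\FF_2)\big).
\end{equation}
These identifications are compatible with connecting maps and with restriction to closed subsets.

For a subcomplex $A$ of $M_1$, the right side of \eqref{cellular} is $H^n(A,\FF_2)$. Let $\tau\in h^r(M_1)$ correspond to $1$. Cup product with the restriction of $\tau$ defines a map
\[ H^n(A,\FF_2)=H^n(\mu^{-1}(A),\FF_2)\longrightarrow h^{n+r}(A). \]
It is an isomorphism when $A$ is a closed simplex. By induction, using the Mayer--Vietoris sequences of closed covers, it is an isomorphism for every subcomplex $A$.

\smallskip
\emph{Step 3: the contradiction.} Let $n_i=\dim M_i$, so that $n_1=4$ and $n_2=2$. By \eqref{cellular}, the connecting map $h^n(M_i)\to h^{n+1}(\{g_i\})$ is injective for $n=n_i+r$ and zero in all other degrees. It commutes with Steenrod squares. Therefore
\begin{equation}\label{sq}
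\mathrm{Sq}^2=0\quad\text{on }h^{n_i+r-2}(M_i),\qquad i=1,2.
\end{equation}
Write $H^*(M_1,\FF_2)=\FF_2[\alpha]/(\alpha^3)$ with $\deg\alpha=2$. By Step 2, $\mathrm{Sq}^1\tau=0$ and $\mathrm{Sq}^2\tau=\varepsilon\alpha\tau$ for some $\varepsilon\in\FF_2$. The class $\alpha\tau$ has non-zero restriction to $M_2$, so \eqref{sq} for $i=2$ gives $\varepsilon=0$. The Cartan formula then yields
\[ \mathrm{Sq}^2(\alpha\tau)=\alpha^2\tau\ne0, \]
which contradicts \eqref{sq} for $i=1$.
\end{proof}

\section{Examples}\label{s-examples}

We finish with three small examples that mark the limits of the results above.

\begin{ex}[Contracting a line]\label{ex-line}
Let $E\simeq\PP^1$ be a closed edge of $\PP^2$. The closure of any point meets $E$ in a simplex or not at all, so $f\colon\PP^2\to\PP^2/E$ is c-proper. By Corollary \ref{cancel}, it is a proper map between proper dualizable spaces.

Let $p$ be the generic point of $\PP^2$. The base change of $f$ to the chain $\{*,f(p)\}$ is a map $E\cup\{p\}\to\A^1$, which is c-proper and has proper fibres. For a closed point $x_0$ of $E$, the interval $(x_0,p)$ in $E\cup\{p\}$ is a single point. Hence $\RG_{x_0}\Z p=0$, whereas $\RG_E\Z p=\ZZ[-1]$, and the base change is not proper. So $f$ is not universally proper. We also see that the implication (2)$\Rightarrow$(1) of Theorem \ref{main} can fail for a source with four points that is not locally dualizable.
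\end{ex}

\begin{ex}[Three points are needed]\label{ex-three}
Let $Y=\{0<1<2\}$. Take as fibres $X_0=\{u,v,e\}$ with $u,v<e$, the face poset $X_1$ of a path with consecutive vertices $a_0,a_1,a_2,a_3$, and $X_2=\{b,b',p\}$ with $b,b'<p$. Add the relations
\[ u<a_0,a_2,\qquad v<a_1,a_3,\qquad a_0<b,\qquad a_3<b', \]
put $e$ below the three edges of the path, and make $p$ the maximum.

Over $\{0,1\}$ and over $\{0,2\}$, each irreducible component is $\PP^1\times\A^1$ with its projection. These restrictions are proper by \cite[Props.~3.5 and 3.7]{S}. Over $\{1,2\}$ the total space is the face poset of a pentagonal disc with one vertex removed. That restriction is c-proper with proper fibres, so it is proper by Theorem \ref{main}. However, $C_p-U_u$ meets $X_0$ in $\{v\}$ and $X_1$ in $\{a_1,a_3\}$. By \eqref{stalk}, $(H_{u,p})_0=0$ and $(H_{u,p})_1\ne0$. Thus $\RG_0H_{u,p}\ne0$, and $X\to Y$ is not proper.
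\end{ex}

\begin{ex}[Closed versus c-proper]
The map $\PP^1\to\A^1$ that identifies the two closed points is closed and has proper fibres, but it is not c-proper. So closedness cannot replace c-properness in Theorem \ref{main}(2).

The implication (4)$\Rightarrow$(1) also needs the hypothesis on $X$. Define $X\to\A^1$ by taking for $X_0$ the circle $\{u,v,e,e'\}$ with $u,v<e,e'$, and $X_1=\{b,b',p\}$, where $u<b$, $v<b'$ and $p$ is the maximum. This map is closed and has proper fibres. Since $[u,b]=C_b$ and $[u,p]=C_p-C_{b'}$, formula \eqref{inj} gives the remaining cases of \eqref{crit2} at $u$, and the same argument applies at $v$. So every $\phi_{x_0}$ is an isomorphism. But $C_p\cap X_0$ is a circle, and the map is not c-proper.
\end{ex}

\end{document}
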